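\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Ternary golden ratios and Beatty series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 11B83}
\keywords{Generalized golden ratio, ternary alphabet, univoque sequence,
Beatty sequence}

\begin{document}

\begin{abstract}
Every three-letter alphabet has a critical base at which nontrivial unique
expansions begin to appear. Komornik, Lai and Pedicini computed this base and
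described how it depends on the alphabet. We give a short self-contained proof
of their theorem, including the behaviour at the critical base itself. We
record only the places of the middle digit, and we show that in small bases
they stay within bounded distance of an arithmetic progression. Two explicit
series then take over the role of the recursively defined words and the
substitutions of earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The study of expansions in noninteger bases goes back to R\'enyi \cite{R}, and
the question of their uniqueness was brought forward by Erd\H os, Horv\'ath and
Jo\'o \cite{EHJ}. Let $A$ be a finite set of real numbers and let $q>1$. A
sequence $(c_i)$ in $A$ is an \emph{expansion} in base $q$ of the number
\begin{equation*}
\sum_{i=1}^{\infty}\frac{c_i}{q^i},
\end{equation*}
and it is \emph{unique}, or \emph{univoque}, if no other sequence in $A$ gives
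the same sum. The sequences $(\min A)^\infty$ and $(\max A)^\infty$ have this
property in all bases and are called \emph{trivial}. If $A$ has two elements,
then further univoque sequences exist exactly when $q$ exceeds the golden
ratio; see \cite{EJK}, \cite{DK}.

Komornik, Lai and Pedicini \cite{KLP} found the corresponding threshold for
three digits. An invertible affine change of the digits does not affect
uniqueness, so that one may take $A=\set{0,1,m}$ with $m\ge2$. The aim of this
note is to give a simpler proof of their result, in the following form.

\begin{theorem}\label{t11}
There is a continuous function $p:[2,\infty)\to\RR$, $m\mapsto p_m$, with
\begin{equation*}
2\le p_m\le P_m:=1+\sqrt{\frac{m}{m-1}},
\end{equation*}
which has the following properties.
\smallskip

(a) The alphabet $\set{0,1,m}$ has nontrivial univoque sequences in all bases
$q>p_m$ and in no base $1<q<p_m$.
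\smallskip

(b) The equality $p_m=2$ holds exactly for $m=2^k$, $k=1,2,\ldots$.
\smallskip

(c) The set $C:=\set{m\ge2 : p_m=P_m}$ is closed and uncountable, and it has
no interior points and no isolated points. Its minimum is $1+x\approx2.3247$,
where $x$ is the positive root of $x^3=x+1$ (the smallest Pisot number).
\smallskip

(d) Every connected component of $[2,\infty)\setminus C$, with endpoints $a<b$
say, contains a point $\mu$ such that $p$ decreases strictly on $[a,\mu]$ and
increases strictly on $[\mu,b]$. For the component $[2,1+x)$ we have $\mu=2$;
all other components are open intervals.
\smallskip

(e) In base $q=p_m$ there are nontrivial univoque sequences if and only if $m$
belongs to $C$ and is not an endpoint of a component of
$[2,\infty)\setminus C$.
\end{theorem}

Explicit equations for $p_m$, for the endpoints and for the points $\mu$ are
given in Sections \ref{s3} and \ref{s4}.

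\begin{remark}
In the January 2009 preprint of \cite{KLP}, part (a) is stated with ``if and
only if $q>p_m$''. At $q=p_m$ this is false for some $m$, as was shown by Baker
and Steiner \cite[Theorem 5 and Lemma 3.10]{BS}. Parts (a) and (e) prove that
equivalence for every $m$ for which it is true, and disprove it for the others.
An analogue of (e) for expansions with two bases is in \cite{KSZ}.
\end{remark}

The proof in \cite{KLP} rests on a structure theory of certain sequences built
from recursively defined blocks. The simplest earlier proof known to us is due
to Baker and Steiner \cite{BS}. They use limit words of an infinite family of
substitutions, characterize these words by lexicographic inequalities, and
partition the parameter range by repeated desubstitution of Parry expansions.
In both papers the relevant words are Sturmian words and their periodic
counterparts; this connection is pursued by Kwon \cite{Kw} and Steiner
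\cite{S}.

Our proof needs no theory of such words. We attach to $m$ a real number
$\theta\ge1$, defined by an infimum, and we look at the places
$n_1<n_2<\cdots$ of the digit $1$ in a nontrivial univoque sequence. One short
argument (Lemma \ref{l33}) shows that $n_j-j\theta$ is bounded if $q\le P_m$.
The lower bound for $q$ is then read off at the indices where $n_j-j\theta$ is
extremal or nearly so, and the choice $n_j=\fl{j\theta}$ shows that it is
sharp. The gaps of $C$ correspond to the rational values of $\theta$.

Several ingredients are borrowed. The uniqueness criterion is Pedicini's
\cite{P}. The elimination of the digit $0$ in bases $q\le P_m$ and the
description of $p$ by two monotone branches come from \cite{KLP}, and
\eqref{25} below is \cite[Lemma 3.9]{BS} in other coordinates. Series like
ours, with jumps at the rational numbers, are familiar from contracted
rotations; see \cite{LN} and its references. Lemma \ref{l33} is a relative of
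the balance property of Morse and Hedlund \cite{MH}, and of the theorem of
Bugeaud and Dubickas \cite{BD} on fractional parts of $\xi b^n$ lying in an
interval of length $1/b$. Starting from an extremum of $n_j-j\theta$ is the
usual device for proving the cycle lemma \cite{DM}. None of these results is
assumed below.

Section \ref{s2} reduces the problem to a pair of inequalities for the places
$n_j$. In Section \ref{s3} we introduce the two series and the number $\theta$,
and in Section \ref{s4} we define and study $p$. In Section \ref{s5} we show
that $p_m$ is the critical base and we describe $C$.

\section{Some facts on unique expansions}\label{s2}

For $m>1$ we always write $t:=1/(m-1)$ and $P:=P_m=1+\sqrt{1+t}$. Thus $P>2$
and $P(P-2)=t$, whence
\begin{equation}\label{21}
P-2+(P-1)y-t=(P-1)\Bigl(y-\frac tP\Bigr)\quad\text{for all real }y.
\end{equation}
In this section $m\ge2$ is fixed and the alphabet is $\set{0,1,m}$. Given a
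base $q>1$ and a sequence $(c_i)$, we put
\begin{equation*}
R:=\frac m{q-1}\quad\text{and}\quad
x_n:=\sum_{i=1}^\infty\frac{c_{n+i}}{q^i}\in[0,R].
\end{equation*}

\begin{lemma}\label{l21}
The sequence $(c_i)$ is univoque in base $q$ if for all $n\ge1$
\begin{align}
x_n&<1\quad\text{when }c_n=0,& x_n&<m-1\quad\text{when }c_n=1,\label{22}\\
R-x_n&<1\quad\text{when }c_n=1,& R-x_n&<m-1\quad\text{when }c_n=m.\label{23}
\end{align}
For $q\le P$ these conditions are also necessary, and a sequence that is
univoque in such a base is univoque in base $P$.
\end{lemma}

\begin{proof}
The conditions say precisely that $c_n+x_n-a\notin[0,R]$ for every $n$ and
every digit $a\ne c_n$. A second expansion of the same number, differing from
$(c_i)$ first at the place $n$ and having the digit $a$ there, exists if and
only if $c_n+x_n-a$ has an expansion. This proves the sufficiency.

If $q\le P$, then
\begin{equation}\label{24}
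R\ge\sqrt{m(m-1)}>m-1\ge1,
\end{equation}
so that the three intervals $[a,a+R]$ cover $[0,m+R]=[0,qR]$. Hence for every
$z\in[0,R]$ there is a digit $a$ with $qz-a\in[0,R]$, and by iteration $z$ has
an expansion. This proves the necessity. The last assertion follows because
$x_n$ and $R-x_n=\sum_i(m-c_{n+i})q^{-i}$ are nonincreasing in $q$.
\end{proof}

For positive integers $n_1<n_2<\cdots$ we set
\begin{equation*}
y_j(q):=\sum_{i=1}^\infty q^{-(n_{j+i}-n_j)}
\end{equation*}
and we consider the condition
\begin{equation}\label{25}
y_j(q)<t<q-2+(q-1)y_j(q)\quad\text{for all }j\ge1.
\end{equation}
It implies $(q-2)(1+y_j(q))>0$, so that it can hold only if $q>2$.

\begin{lemma}\label{l22}\mbox{}

(a) If \eqref{25} holds, then the sequence with the digit $1$ at the places
$n_j$ and the digit $m$ elsewhere is univoque in base $q$.
\smallskip

(b) A nontrivial univoque sequence in a base $q\le P$ contains infinitely many
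digits $1$, and their places satisfy \eqref{25}.
\end{lemma}

\begin{proof}
Suppose that $c_{n_j}=1$ for all $j$ and $c_n=m$ for all other $n>n_1$. Then
$R-x_{n_j}=(m-1)y_j(q)$. Multiplied by $t$, the two conditions of Lemma
\ref{l21} at $n=n_j$ become
\begin{equation*}
\frac{1+t}{q-1}-y_j(q)<1\quad\text{and}\quad y_j(q)<t.
\end{equation*}
Thus \eqref{25} is equivalent to the conditions at the digits $1$.
\smallskip

(a) The conditions at the digits $m$ also hold, because $q>2$ gives
$R-x_n\le(m-1)/(q-1)<m-1$.
\smallskip

(b) It suffices to show that the sequence has the form just considered. It is
univoque in base $P$, and in this base $R-(m-1)=(m-1)(P-2)=1/P$. Hence
$c_n\ne0$ implies $x_n>1/P$ by \eqref{23}, while $c_{n+1}=0$ implies
$x_n=x_{n+1}/P<1/P$ by \eqref{22}. So no zero follows a nonzero digit. By
\eqref{22} and \eqref{24} the sequence does not end with $0m^\infty$ or
$1m^\infty$. As it differs from $0^\infty$ and $m^\infty$, it contains
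infinitely many digits $1$.
\end{proof}

\section{Beatty series}\label{s3}

For real numbers $\theta\ge1$ and $q>1$ we define
\begin{equation*}
f_\theta(q):=\sum_{i=1}^\infty q^{-\fl{i\theta}}
\quad\text{and}\quad
g_\theta(q):=\sum_{i=1}^\infty q^{-\ce{i\theta}}.
\end{equation*}
The $i$th terms are at most $q^{-i}$, so that limits may be taken termwise. In
particular, both series are continuous in $q$.

\begin{lemma}\label{l31}
Fix $q>1$.
\smallskip

(a) We have $g_\theta(q)\le f_\theta(q)\le qg_\theta(q)$. Equality holds on the
left if and only if $\theta$ is an integer, and on the right if and only if
$\theta$ is irrational.
\smallskip

(b) If $\theta<\eta$, then $qg_\eta(q)<f_\theta(q)$.
\smallskip

(c) The number $f_\eta(q)$ tends to $f_\theta(q)$ as $\eta\searrow\theta$, to
$qg_\theta(q)$ as $\eta\nearrow\theta>1$, and to $0$ as $\eta\to\infty$.
\end{lemma}

\begin{proof}
We compare the exponents.

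(a) The difference $\ce{i\theta}-\fl{i\theta}$ is $0$ if $i\theta$ is an
integer, and $1$ otherwise.

(b) We have $\ce{i\eta}-1\ge\fl{i\theta}$, with strict inequality for large
$i$.

(c) The respective limits of $\fl{i\eta}$ are $\fl{i\theta}$, $\ce{i\theta}-1$
and $\infty$.
\end{proof}

\begin{definition}
For $\theta\ge1$ let $I_\theta$ be the set of numbers $m>1$ such that
\begin{equation}\label{31}
f_\theta(P)\le t\le Pg_\theta(P).
\end{equation}
\end{definition}

\begin{lemma}\label{l32}\mbox{}

(a) The set $I_\theta$ is a nonempty interval $[m_\theta,M_\theta]$. In
\eqref{31} equality holds on the left exactly for $m=M_\theta$, and on the
right exactly for $m=m_\theta$. We have $m_\theta<M_\theta$ if and only if
$\theta$ is rational.
\smallskip

(b) If $\theta<\eta$, then $M_\theta<m_\eta$.
\smallskip

(c) We have $m_1<2<M_1=1+x$, with $x$ as in Theorem \ref{t11}.
\smallskip

(d) Every $m\ge2$ belongs to $I_\theta$ for exactly one $\theta=\theta(m)$, and
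the function $m\mapsto\theta(m)$ is continuous.
\end{lemma}

\begin{proof}
(a), (b) Both $f_\theta(q)$ and $qg_\theta(q)$ are sums of nonpositive powers
of $q$, and $P_m>2$ is decreasing in $m$. Hence
\begin{equation*}
(m-1)f_\theta(P_m)\quad\text{and}\quad(m-1)P_mg_\theta(P_m)
\end{equation*}
increase strictly and continuously from $0$ to $\infty$ as $m$ runs over
$(1,\infty)$. Let $M_\theta$ and $m_\theta$ be the respective points where they
equal $1$, and apply Lemma \ref{l31} (a), (b).
\smallskip

(c) Since $qg_1(q)>1$, we have $m_1<2$. Since $f_1(q)=1/(q-1)$, the equation
for $M_1$ is $m-1=P_m-1$, that is, $(m-1)^3=m$.
\smallskip

(d) By Lemma \ref{l31} (c) the number
$\theta:=\inf\set{\eta\ge1 : f_\eta(P)\le t}$ is finite and $f_\theta(P)\le t$.
If $\theta>1$, then letting $\eta\nearrow\theta$ in $f_\eta(P)>t$ we get
$Pg_\theta(P)\ge t$. If $\theta=1$, then $Pg_\theta(P)>1\ge t$. Thus
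$m\in I_\theta$. By (b) this $\theta$ is unique and nondecreasing in $m$. By
(a)--(c) it takes all values in $[1,\infty)$, so that it has no jumps.
\end{proof}

The next lemma is the only combinatorial step of the proof.

\begin{lemma}\label{l33}
Let $q>2$ and $\theta\ge1$, and let the positive integers $n_1<n_2<\cdots$
satisfy
\begin{equation*}
q^{-1}f_\theta(q)\le y_j(q)\le qg_\theta(q)\quad\text{for all }j.
\end{equation*}
Then any two of the numbers $D_j:=n_j-j\theta$ differ by at most $1$.
\end{lemma}

\begin{proof}
If $(a_i)$ and $(b_i)$ are strictly increasing sequences of integers and
$a_r>b_r$ at the first index $r$ where they differ, then
$\sum q^{-a_i}<\sum q^{-b_i}$, because
\begin{equation*}
\sum_{i\ge r}q^{-a_i}\le\frac{q^{-b_r}}{q-1}<q^{-b_r}.
\end{equation*}

Assume that $|D_{j+k}-D_j|>1$ for some $j,k\ge1$, and choose such a pair with
$k$ minimal. Note that
\begin{equation}\label{32}
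n_{j+i}-n_j=i\theta+D_{j+i}-D_j.
\end{equation}
If $D_{j+k}>D_j+1$, then $D_{j+i}>D_j$ for $1\le i\le k$, since otherwise the
pair $(j+i,k-i)$ would contradict the minimality. Hence
\begin{equation*}
n_{j+i}-n_j\ge\fl{i\theta}+1\quad\text{for }1\le i\le k,
\end{equation*}
with strict inequality for $i=k$. By the first paragraph
$y_j(q)<q^{-1}f_\theta(q)$, a contradiction. If $D_{j+k}<D_j-1$, then in the
same way
\begin{equation*}
n_{j+i}-n_j\le\ce{i\theta}-1\quad\text{for }1\le i\le k,
\end{equation*}
with strict inequality for $i=k$, and we get the contradiction
$y_j(q)>qg_\theta(q)$.
\end{proof}

\section{The function $p$}\label{s4}

Guided by \eqref{25}, for $q\ge2$ we put
\begin{equation*}
h_\theta(q):=q-2+(q-1)g_\theta(q)=(q-1)\Bigl(1-\sum_{n\in E}q^{-n}\Bigr),
\end{equation*}
where $E$ is the set of positive integers not of the form $\ce{i\theta}$. The
last factor is positive and nondecreasing on $[2,\infty)$. Hence $h_\theta$
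increases strictly to $\infty$, whereas $f_\theta$ decreases strictly to $0$.
Since $h_\theta(2)=g_\theta(2)\le f_\theta(2)$, there are unique numbers
$q_\theta\ge2$ and $\mu_\theta>1$ such that
\begin{equation*}
f_\theta(q_\theta)=h_\theta(q_\theta)=\frac1{\mu_\theta-1}.
\end{equation*}
By \eqref{21},
\begin{equation}\label{41}
h_\theta(P)-t\quad\text{has the same sign as}\quad Pg_\theta(P)-t.
\end{equation}

\begin{definition}
For $m\ge2$ and $\theta=\theta(m)$ let $p_m$ be the smallest $q\ge2$ such that
\begin{equation}\label{42}
f_\theta(q)\le t\le h_\theta(q).
\end{equation}
\end{definition}

By \eqref{31} and \eqref{41} the base $q=P$ satisfies \eqref{42}. Therefore
$p_m$ exists and $2\le p_m\le P_m$.

\begin{lemma}\label{l41}
Let $m\ge2$ and $\theta=\theta(m)$.
\smallskip

(a) A base $q\ge2$ satisfies $f_\theta(q)<t<h_\theta(q)$ if and only if
$q>p_m$. In particular, $p_m<P_m$ if and only if $m_\theta<m<M_\theta$.
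\smallskip

(b) We have $h_\theta(p_m)=t$ if $m\le\mu_\theta$, and $f_\theta(p_m)=t$ if
$m\ge\mu_\theta$. Hence the restriction of $p$ to $I_\theta\cap[2,\infty)$ is
continuous, strictly decreasing for $m\le\mu_\theta$ and strictly increasing
for $m\ge\mu_\theta$.
\smallskip

(c) If $\theta$ is rational, then $m_\theta<\mu_\theta<M_\theta$.
\end{lemma}

\begin{proof}
(a) If $q>p_m$, then both inequalities hold by strict monotonicity. If both
hold, then $q>q_\theta\ge2$, and they remain true in slightly smaller bases, so
that $q>p_m$. For the second assertion take $q=P$ and use \eqref{41} and Lemma
\ref{l32} (a).
\smallskip

(b) Put $\tau:=1/(\mu_\theta-1)$. Condition \eqref{42} requires
$q\ge q_\theta$, and for such $q$ we have $f_\theta(q)\le\tau\le h_\theta(q)$.
If $t\ge\tau$, then only the right inequality of \eqref{42} remains to be
satisfied, and $p_m=h_\theta^{-1}(t)$. If $t\le\tau$, then only the left one
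remains, and $p_m=f_\theta^{-1}(t)$. Finally, $t$ is continuous and strictly
decreasing in $m$.
\smallskip

(c) We use \eqref{41} and Lemma \ref{l32} (a) at the endpoints of $I_\theta$.
At $m_\theta$ we have $f_\theta(P)<t=h_\theta(P)$, so that $P>q_\theta$ and
$t>\tau$. At $M_\theta$ we have $f_\theta(P)=t<h_\theta(P)$, so that
$P>q_\theta$ and $t<\tau$.
\end{proof}

We can now prove part (b) of Theorem \ref{t11} and the continuity of $p$.

\begin{lemma}\label{l42}\mbox{}

(a) The solutions of $p_m=2$ are the numbers $m=2^k$, $k=1,2,\ldots$.
\smallskip

(b) The function $p$ is continuous on $[2,\infty)$.
\end{lemma}

\begin{proof}
(a) For $q=2$ condition \eqref{42} reads $f_\theta(2)\le t\le g_\theta(2)$. By
Lemma \ref{l31} (a) this means that $\theta(m)$ is an integer $k$ and
$t=1/(2^k-1)$, i.e., $m=2^k$. Conversely, for every positive integer $k$ we
have $q_k=2$ and $\mu_k=2^k$, so that $\theta(2^k)=k$ by Lemma \ref{l41} (c).
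\smallskip

(b) By Lemma \ref{l41} (a), (b) we need only consider a point $m$ with
$p_m=P_m$. Since $p$ is bounded, it suffices to show that if $m'\to m$ along a
sequence for which $p_{m'}$ has a limit $q$, then $q=p_m$. Clearly
$2\le q\le P_m=p_m$. As $\theta':=\theta(m')$ tends to $\theta:=\theta(m)$, for
each fixed $i$ we eventually have $\fl{i\theta'}\le\fl{i\theta}$ and
$\ce{i\theta'}\ge\ce{i\theta}$. The $i$th terms of our series are at most
$2^{-i}$, so that \eqref{42} for $m'$ yields
\begin{equation*}
f_\theta(q)\le\liminf f_{\theta'}(p_{m'})\le t
\le\limsup h_{\theta'}(p_{m'})\le h_\theta(q).
\end{equation*}
Hence $q\ge p_m$.
\end{proof}

\begin{example}
For an integer $k$ we have $f_k(q)=g_k(q)=1/(q^k-1)$. Thus $p_m=m^{1/k}$ for
$2^k\le m\le M_k$, as in \cite[Theorem 4]{BS}. For $m=3$ condition \eqref{31}
holds with $\theta=2$. Since $3<\mu_2=4$, the equation for $p_3$ is
$q-2+1/(q+1)=1/2$, and $p_3=(3+\sqrt{33})/4\approx2.186$.
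\end{example}

\section{Univoque sequences near the critical base}\label{s5}

Part (a) of Theorem \ref{t11} is contained in the next lemma.

\begin{lemma}\label{l51}
Let $m\ge2$ and $\theta=\theta(m)$.
\smallskip

(a) The sequence with the digit $1$ at the places $\fl{j\theta}$, $j\ge1$, and
the digit $m$ elsewhere is univoque in every base $q>p_m$. If $\theta$ is
irrational, then it is also univoque in base $p_m$.
\smallskip

(b) If there is a nontrivial univoque sequence in a base $1<q\le p_m$, then
$\theta$ is irrational and $q=p_m$.
\end{lemma}

\begin{proof}
(a) Put $n_j:=\fl{j\theta}$ and $\rho_j:=j\theta-n_j\in[0,1)$. Then
$n_{j+i}-n_j=\fl{i\theta+\rho_j}$ is equal to $\fl{i\theta}$ or to
$\ce{i\theta}$, so that
\begin{equation}\label{51}
g_\theta(q)\le y_j(q)\le f_\theta(q).
\end{equation}
For $q>p_m$ this and Lemma \ref{l41} (a) give \eqref{25}, and Lemma \ref{l22}
(a) applies.

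If $\theta$ is irrational, then $0<\rho_j<1$ and the numbers $i\theta$ are
dense modulo one. Hence for each $j$ both the floor and the ceiling occur as
$i$ varies, and both inequalities in \eqref{51} are strict. Now \eqref{25} for
$q=p_m$ follows from \eqref{42}.
\smallskip

(b) Since $q\le P$, Lemmas \ref{l21} and \ref{l22} (b) show that the places
$n_j$ of the digit $1$ satisfy \eqref{25} both in base $q$ and in base $P$. In
particular $q>2$. By \eqref{21} the condition in base $P$ says that
$t/P<y_j(P)<t$, and then \eqref{31} gives
\begin{equation*}
P^{-1}f_\theta(P)<y_j(P)<Pg_\theta(P)\quad\text{for all }j.
\end{equation*}
By Lemma \ref{l33} the sequence $D_j=n_j-j\theta$ is bounded.

Assume that $\theta$ is rational. Then this sequence takes finitely many
values; let $D_j$ be the largest and $D_k$ the smallest. By \eqref{32} we have
$n_{j+i}-n_j\le\fl{i\theta}$ and $n_{k+i}-n_k\ge\ce{i\theta}$ for all $i$.
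Therefore
\begin{equation*}
f_\theta(q)\le y_j(q)<t<q-2+(q-1)y_k(q)\le h_\theta(q),
\end{equation*}
and Lemma \ref{l41} (a) gives $q>p_m$, contrary to the hypothesis.

Thus $\theta$ is irrational, and $t=f_\theta(P)$ by Lemma \ref{l32} (a). Given
$\eps>0$, choose $j$ with $D_j>\sup_kD_k-\eps$. By \eqref{32} we have
$n_{j+i}-n_j\le\fl{i(\theta+\eps)}$ for all $i\ge1$, so that
\begin{equation*}
f_{\theta+\eps}(q)\le y_j(q)<t=f_\theta(P).
\end{equation*}
Letting $\eps\searrow0$ and using Lemma \ref{l31} (c) we obtain
$f_\theta(q)\le f_\theta(P)$. Hence $q\ge P\ge p_m$, and so $q=p_m$.
\end{proof}

It remains to describe the set $C$.

\begin{proof}[Proof of parts (c), (d) and (e) of Theorem \ref{t11}]
By Lemmas \ref{l32} and \ref{l41} (a),
\begin{equation*}
C=[2,\infty)\setminus\bigcup_{\theta\text{ rational}}(m_\theta,M_\theta)
=\set{m_\theta : \theta>1}\cup\set{M_\theta : \theta\ge1}.
\end{equation*}
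Hence $C$ is closed and uncountable, and its minimum is $M_1=1+x$. The
components of $[2,\infty)\setminus C$ are $[2,M_1)$ and the intervals
$(m_\theta,M_\theta)$ with rational $\theta>1$.

An isolated point of $C$ would be a common endpoint of two components, which
Lemma \ref{l32} (b) excludes. Each $I_\theta$ contains at most two points of
$C$, so that a nondegenerate interval contained in $C$ would meet two sets
$I_\theta$ and $I_\eta$ with $\theta<\eta$. It would then contain $(m_r,M_r)$
for every rational $r\in(\theta,\eta)$, which is impossible. This proves (c).

Part (d) follows from Lemma \ref{l41} (b), (c) with $\mu=\mu_\theta$; recall
that $\mu_1=2$. Finally, the points of $C$ that are not endpoints of components
are exactly the numbers $m$ for which $\theta(m)$ is irrational. Hence (e)
follows from Lemma \ref{l51}.
\end{proof}

\end{document}
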